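\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cH{\mathcal{H}}
\def\cV{\mathcal{V}}
\def\bD{\mathbb{D}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\e{\varepsilon}
\def\Var{{\rm Var}}
\newcommand{\les}{\lesssim}

\begin{document}

\title{Sharp Gaussian approximation for the stochastic wave equation with Lipschitz drift in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the stochastic wave equation with drift, driven by a Gaussian noise which is white in time and has a spatial covariance $f$ satisfying Dalang's condition. When its variance is non-degenerate, the normalized integral of the solution over the ball $B_R$ is shown to be within $O\big((f(B_R)/R^d)^{1/2}\big)$ of the normal law in total variation. This holds in every dimension $d$ and for coefficients which are only Lipschitz, under a condition on $f$ at infinity which is satisfied by the usual kernels. If $d\le 3$ and the coefficients have Lipschitz derivatives, no condition on $f$ beyond Dalang's is needed. We prove that the rate is attained. We also characterize non-degeneracy when $f$ is integrable or the diffusion coefficient does not change sign. The main tool is a substitute for the second-order Poincar\'e inequality which involves only first Malliavin derivatives.
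\end{abstract}

\tableofcontents

\section{Introduction}

The stochastic wave equation describes an elastic medium subject to a random forcing. If the forcing is statistically homogeneous in space and the initial data are constant, then the solution $u(t,\cdot)$ is a stationary field. One then expects that its centered integral over the ball $B_R$ of center $0$ and radius $R$,
\[
F_R(t)=\int_{B_R}\big(u(t,x)-\bE[u(t,x)]\big)dx,
\]
is nearly Gaussian for large $R$. We write $\sigma_R^2(t)$ for the variance of $F_R(t)$, and $Z$ for a standard normal variable.

Huang, Nualart and Viitasaari \cite{HNV} proved a quantitative statement of this kind for the heat equation, using the Malliavin--Stein method \cite{NP}. We recall the method in a form which suits our purpose. For a centered $F\in L^2(\Omega)$, let $\cA(F)$ be the smallest constant such that
\begin{equation}\label{def-A}
\big|\bE[Fg(F)]-\Var(F)\,\bE[g'(F)]\big|\le \cA(F)\,\|g'(F)\|_2
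\end{equation}
for all $g\in C^1(\bR)$ with bounded derivative. It is clear from this definition that $\cA$ is lower semicontinuous on $L^2(\Omega)$. By Stein's lemma \cite[Theorem 3.3.1]{NP},
\begin{equation}\label{Stein}
d_{TV}\Big(\frac{F}{\sqrt{\Var(F)}},Z\Big)\le \frac{2\cA(F)}{\Var(F)}.
\end{equation}
If $F=\delta(v)$ is a Skorohod integral with Malliavin derivative $DF$, then integration by parts gives
\begin{equation}\label{SM}
\cA(F)^2\le \Var\big(\langle DF,v\rangle\big).
\end{equation}

For the wave equation without drift in dimensions $d\le2$, this method was implemented in \cite{DNZ,BNZ,NZ}. These works bound the moments of $Du$ pointwise by the wave kernel, which is no longer a function when $d\ge3$. Ebina \cite{E3,E4} proved the central limit theorem for $d\geq3$ by approximation, without drift and without a rate. Convergence in total variation was left open in \cite[Remark 1.3]{E4}.

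A nonlinear drift causes a further difficulty, since the natural integrand $v$ then already involves a Malliavin derivative. Balan and Salins \cite{BSa} treated the heat equation with drift by a second-order Poincar\'e inequality. Balan and Stephenson \cite{BSt} did the same for the wave equation, assuming that $d\le2$ and that the coefficients are $C^2$ with bounded first and second derivatives. Their rate is $R^{-\beta/2}$ for the Riesz covariance $|x|^{-\beta}$. It is $R^{-d/2}$ for white noise ($d=1$) and for integrable covariances, which must also lie in some $L^\ell$, $\ell>1$, if $d=2$. For Lipschitz coefficients, Li and Milesis \cite{LM} recently obtained the rate $R^{-1/2}$ in the Kolmogorov distance, when $d=1$ and the noise is white. Their proof uses finite-range dependence and also covers measurable observables of $u$.

\medskip

This article gives the optimal rate in total variation for Lipschitz coefficients in every dimension. We study the equation
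\begin{equation}\label{SWE}
\begin{cases}
\partial_t^2u=\Delta u+b(u)+\sigma(u)\dot W,& t>0,\ x\in\bR^d,\\
u(0,\cdot)=1,\quad \partial_tu(0,\cdot)=0,
\end{cases}
\end{equation}
where $d\ge1$ and $b,\sigma$ are globally Lipschitz.

Let $f\ne0$ be a non-negative and non-negative definite tempered measure on $\bR^d$. Its spectral measure $\mu$ is defined by
\[
\langle\phi,\psi\rangle_H:=\iint\phi(x)\psi(x-z)\,dx\,f(dz)=\int\widehat\phi\;\overline{\widehat\psi}\,d\mu,\qquad \phi,\psi\in C_c^\infty(\bR^d),
\]
where $\widehat\phi(\xi)=\int e^{-i\xi\cdot x}\phi(x)dx$. We always assume {\em Dalang's condition} $\int(1+|\xi|^2)^{-1}\mu(d\xi)<\infty$. The Fourier transform identifies the completion $H$ of $C_c^\infty$ with the space of Hermitian-symmetric functions in $L^2(\mu)$. The noise $W$ is an isonormal process over $\cH=L^2(\bR_+;H)$, with natural filtration $(\cF_t)$.

Let $G_t$ be the wave kernel, so that $\widehat G_t(\xi)=\sin(t|\xi|)/|\xi|$. Fix an orthonormal basis $(e_k)\subset C_c^\infty$ of $H$, and put $f_k=f*e_k$ and $W_k(t)=W(1_{[0,t]}e_k)$. For a predictable field $V$, set
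\[
G\star V(t)=\int_0^tG_{t-s}*V(s)\,ds,\qquad
G\diamond V(t)=\sum_k\int_0^tG_{t-s}*\big(V(s)f_k\big)\,dW_k(s).
\]
Let $\cE=L^2(\bR^d,(1+|x|)^{-d-1}dx)$. A {\em solution} of \eqref{SWE} is a predictable process, locally bounded in $L^2(\Omega;\cE)$, such that
\begin{equation}\label{mild}
u=1+G\star b(u)+G\diamond\sigma(u).
\end{equation}
This is the framework of \cite{DM}. The solution exists, is unique, and is stationary in space (see Section \ref{sec-G}). It is a version of the random field solutions of \cite{D,CD}.

We work in either of the following two cases:
\begin{itemize}
\item[(i)] $d\ge1$ is arbitrary, and there are an integer $N\ge d-1$ and a number $a>2d$ such that, outside some ball, $f$ is a $C^N$ function with $|\nabla^Nf(x)|\le C|x|^{-a}$;
\item[(ii)] $d\le3$, $f$ is arbitrary, and $b,\sigma$ have Lipschitz derivatives.
\end{itemize}
In case (i), the order $N$ can be as large as we like, so $f$ itself may decay slowly. This case includes white noise, all compactly supported $f$, the Riesz, Bessel, exponential and Gaussian kernels, and the kernels $(1+|x|^2)^{-\beta/2}$, whenever they satisfy Dalang's condition. Fractional product kernels are covered by Remark \ref{rem-frac}. Case (ii) contains the whole setting of \cite{BSt}.

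Let $u_0$ solve $u_0''=b(u_0)$ with $u_0(0)=1$ and $u_0'(0)=0$, and define
\[
m(R)=f(B_R),\qquad t_0=\inf\{s\ge0:\sigma(u_0(s))\ne0\},\qquad \bar\sigma(t)=\bE[\sigma(u(t,x))].
\]
Our results are as follows. In all three, (i) or (ii) is assumed.

\begin{theorem}[Order of the variance]\label{th-var}
For every $t>0$ and $R\ge1$, we have $\sigma_R^2(t)\le C_tR^dm(R)$. If $t\le t_0$, then $F_R(t)=0$. If $t>t_0$, then
\begin{equation}\label{ND}
\liminf_{R\to\infty}\frac{\sigma_R^2(t)}{R^dm(R)}>0
\end{equation}
under any one of the following conditions: {\rm(a)} $f(\bR^d)<\infty$; {\rm(b)} $\sigma$ does not change sign; {\rm(c)} $\bar\sigma(t)\ne0$; {\rm(d)} $b=0$.
\end{theorem}

\begin{theorem}[Quantitative Central Limit Theorem]\label{th-QCLT}
For every $t>0$ and $R\ge1$,
\begin{equation}\label{main}
\cA\big(F_R(t)\big)\le C_t\,R^{d/2}m(R)^{3/2}.
\end{equation}
Consequently, if \eqref{ND} holds, then for all $R\ge1$ with $\sigma_R(t)>0$,
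\[
d_{TV}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\le C_t\sqrt{\frac{m(R)}{R^d}}.
\]
\end{theorem}

\begin{theorem}[Optimality]\label{th-opt}
Let $t>0$, $b=0$ and $\sigma(u)=\lambda u$, where $\lambda>0$ is arbitrary if $d\le3$, and sufficiently small if $d\ge4$. There is $c>0$ such that for all large $R$,
\[
d_{TV}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big)\ge c\sqrt{\frac{m(R)}{R^d}}.
\]
\end{theorem}

The rate is $R^{-d/2}$ for integrable $f$ and $R^{-\beta/2}$ for the Riesz kernel. For the borderline kernel $(1+|x|^2)^{-d/2}$ it is $R^{-d/2}\sqrt{\log R}$. Taking $b=0$ answers the question in \cite{E4}. Condition \eqref{ND} is the positivity of the limiting variance, which is assumed in \cite{LM} and used tacitly in \cite{BSt}.

Two questions are not settled here. We do not know if \eqref{main} holds under Dalang's condition alone when $d\ge4$, or when the coefficients are merely Lipschitz. We also do not know if \eqref{ND} can fail at a time $t>t_0$ when none of (a)--(d) holds.

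\medskip

The main obstacle in case (i) is that no bound on $D^2u$ is available. We cut $F_R(t)$ into integrals $X_j$ over unit cubes, and use an $L^2$ estimate to write $DX_j=S_jY_j$. Here $Y_j$ is bounded in $L^4(\Omega;\cH)$, and the $S_j$ are deterministic, almost orthogonal operators. Proposition \ref{prop-first} shows that this information suffices. Its proof uses the symmetry of $D^2X_j$ to share $S_j$ between the two variables, and then removes the second derivative by an integration by parts. When the $S_j$ are projections of rank one, it reduces to the bound of Nourdin, Peccati and Yang \cite[Theorem 2(i)]{NPY} in the Breuer--Major theorem, which they derived from Gebelein's inequality. In case (ii), we test $D^2u$ against $L^2$ functions and use Sobolev embeddings instead of pointwise bounds.

Section \ref{sec-pre} collects the tools, including Proposition \ref{prop-first}. Section \ref{sec-Mal} deals with the Malliavin derivatives, and Section \ref{sec-main} proves the three theorems. The appendix proves a support property needed for \eqref{ND}.

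\medskip

{\em Notation:} The time $t$ is fixed from now on, and all other times lie in $[0,t]$. The constants in $\les$ may depend on $t,d,f,b,\sigma$ and on the moment exponent. They never depend on $R$, on a position in space, or on the regularization parameter $\e$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, also for Hilbert-valued variables, and $[V]_p$ for the norm of $L^p(\Omega;\cE)$. For $j\in\bZ^d$, let $I_j=j+[0,1)^d$, and let $Q_j$ be the closed ball of center $j$ and radius $\rho=2t+\sqrt d$.

\section{Preliminaries}\label{sec-pre}

\subsection{Inequalities}

For all $K,R>0$,
\begin{equation}\label{doubling}
\sup_xf(x+B_{KR})\le C_Km(R),\qquad m(R)\les R^d\mu(B_{1/R}).
\end{equation}
Indeed, $R^df(x+B_{R/4})\les\langle1_{x+B_{R/2}},1_{B_{R/2}}\rangle_H\le\|1_{B_{R/2}}\|_H^2\les R^dm(R)$, and the first bound follows by covering. For the second, integrate $\psi(\cdot/R)$ against $f$, where $\psi\ge1_{B_1}$ is a Schwartz function with $\widehat\psi$ supported in $B_1$. In particular, $1\les m(R)\les R^d$ for $R\ge1$, and $\mu$ charges every ball centered at $0$. By the Cauchy--Schwarz inequality,
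\begin{equation}\label{H-L2}
\|\phi\|_H^2\le C_Km(R)\|\phi\|_{L^2}^2\quad\text{if $\phi$ vanishes outside $B_{KR}$.}
\end{equation}

Since $f\ge0$, the integral $\int e^{-s|\xi+\eta|^2}\mu(d\eta)$ is the Fourier transform of a positive measure, so it is largest at $\xi=0$. Integrating against $e^{-s/\tau^2}ds$ gives the well-known identity
\begin{equation}\label{def-J}
\sup_\xi\int\frac{\mu(d\eta)}{\tau^{-2}+|\xi+\eta|^2}=\int\frac{\mu(d\eta)}{\tau^{-2}+|\eta|^2}=:J(\tau).
\end{equation}
By Dalang's condition, $J(\tau)\downarrow0$ as $\tau\downarrow0$. We will also use a norm stronger than that of $H$:
\[
\|\phi\|_*^2=\int|\widehat\phi|^2d\mu_*,\qquad \mu_*(d\eta)=\mu(d\eta)+(1+|\eta|^2)^{-(d-1)/2}d\eta.
\]
From \eqref{def-J} and the inequality $x^{-p}y^{-1}\le x^{-p-1}+y^{-p-1}$, we get
\begin{equation}\label{J-star}
\sup_\xi\int\frac{\mu_*(d\eta)}{1+|\xi+\eta|^2}<\infty.
\end{equation}

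Let $\cV_j$ be the Hilbert space of real distributions supported in $Q_j$ with finite norm $\|\cdot\|_*$. The natural map $\iota_j:\cV_j\to H$ is a contraction. Its polar decomposition is
\begin{equation}\label{polar}
\iota_j=S_jU_j,\qquad S_j=(\iota_j\iota_j^*)^{1/2}=\iota_jU_j^*,
\end{equation}
where $U_j:\cV_j\to H$ is a partial isometry and $0\le S_j\le I$. The next lemma is the only place where the hypothesis of case (i) is used.

\begin{lemma}\label{lem-orth}
In case {\rm(i)}, there is $a'>d$ such that
\[
\|S_j^{1/2}S_l^{1/2}\|\les f(j-l+B_1)+(1+|j-l|)^{-a'},\qquad j,l\in\bZ^d.
\]
Hence $\sum_{l:|l-j|\le KR}\|S_j^{1/2}S_l^{1/2}\|\le C_Km(R)$ for $R\ge1$.
\end{lemma}

\begin{proof}
The left side is at most $1$. So we may assume that $|j-l|$ is large and that $f$ is not a constant function.

{\em Step 1.} We claim that for $\phi\in\cV_0$ and $|\alpha|<N$,
\begin{equation}\label{moments}
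|\partial^\alpha\widehat\phi(0)|\les\|\phi\|_H^{3/4}\|\phi\|_*^{1/4}.
\end{equation}
Each $\partial_i^Nf$ is the sum of a compactly supported distribution and an integrable function. Hence $\xi_i^N\mu$ is a continuous function, and $\mu$ has a continuous density on $\bR^d\setminus\{0\}$. As $f$ is not constant, this density is bounded below on some cube $U$. Thus $\|\widehat\phi\|_{L^2(U)}\les\|\phi\|_H$.

There is $A>1$ such that $|\partial^\alpha P(0)|\le A^n\|P\|_{L^2(U)}$ for $|\alpha|<N$, $n\ge1$ and all polynomials $P$ of degree at most $n$. To see this, expand $P$ in the Legendre polynomials of $U$, which grow at most exponentially with the degree on compact subsets of $\mathbb C^d$.

The function $\widehat\phi$ is entire, and testing $\phi$ against a cutoff times $e^{-i\zeta\cdot x}$ shows that $\sup_{|\zeta|\le M}|\widehat\phi(\zeta)|\le C_M\|\phi\|_*$ for every $M$. Let $P_n$ be its Taylor polynomial of degree $n$ at $0$. Cauchy's estimates with a large $M$ give $\sup_U|\widehat\phi-P_n|\les A^{-4n}\|\phi\|_*$. Therefore, uniformly in $n\ge N$,
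\[
|\partial^\alpha\widehat\phi(0)|=|\partial^\alpha P_n(0)|\les A^n\big(\|\phi\|_H+A^{-4n}\|\phi\|_*\big).
\]
We obtain \eqref{moments} by choosing the least $n\ge N$ with $A^{-4n}\|\phi\|_*\le\|\phi\|_H$.

{\em Step 2.} Let $k=j-l$, $\phi\in\cV_j$ and $\psi\in\cV_l$, and put $\widetilde\psi(x)=\psi(-x)$. The distribution $\phi*\widetilde\psi$ is supported within distance $2\rho$ of $k$. Let $P$ be the Taylor polynomial of $f$ at $k$ of degree $N-1$, with $P=0$ if $N=0$. On $k+B_{2\rho+2}$, the $C^N$ norm of $f-P$ is $\les|k|^{-a}$. So the coefficients of $P$ in powers of $x-k$ are
\[
\les\|P\|_{L^1(k+B_1)}\les f(k+B_1)+|k|^{-a}.
\]
Fix $\chi\in C_c^\infty(B_{2\rho+2})$ equal to $1$ on $B_{2\rho+1}$, and let $q=\chi(\cdot-k)(f-P)$. Since $N\ge d-1$, we have $|\widehat q(\xi)|\les|k|^{-a}(1+|\xi|)^{-(d-1)}$. Mollifying $\phi,\psi$ and passing to the limit, we find
\[
\langle\phi,\psi\rangle_H=\langle\phi*\widetilde\psi,P\rangle+(2\pi)^{-d}\int\widehat\phi\;\overline{\widehat\psi}\;\overline{\widehat q}\,d\xi.
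\]
The first term is bilinear in the moments of order less than $N$ of $\phi$ about $j$ and of $\psi$ about $l$. By \eqref{moments} and translation invariance,
\begin{equation}\label{far}
|\langle\phi,\psi\rangle_H|\les f(k+B_1)\big(\|\phi\|_H\|\psi\|_H\big)^{3/4}\big(\|\phi\|_*\|\psi\|_*\big)^{1/4}+|k|^{-a}\|\phi\|_*\|\psi\|_*.
\end{equation}

{\em Step 3.} For $n\geq0$, let $\Pi_j^n$ be the spectral projection of $S_j$ on $(2^{-n-1},2^{-n}]$. By \eqref{polar}, each unit vector in its range equals $\iota_j\phi$ for some $\phi$ with $\|\phi\|_*\le2^{n+1}$. Fix $\kappa\in(d/a,1/2)$. Using \eqref{far}, the bound $\|\Pi_j^n\Pi_l^{n'}\|\le1$ and $\min(1,x)\le x^\kappa$, we get
\[
\|\Pi_j^n\Pi_l^{n'}\|\les f(k+B_1)2^{(n+n')/4}+|k|^{-a\kappa}2^{\kappa(n+n')}.
\]
Since $\|S_j^{1/2}S_l^{1/2}\|\le\sum_{n,n'}2^{-(n+n')/2}\|\Pi_j^n\Pi_l^{n'}\|$, the first assertion holds with $a'=a\kappa$. The second follows from \eqref{doubling}.
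\end{proof}

\subsection{Properties of $G$}\label{sec-G}

As in \cite{E3,E4}, we regularize the wave kernel. We do so in a way which keeps the speed of propagation finite. For $\e\in(0,1)$, let $(\psi_\e)$ be a standard non-negative mollifier with $\psi_\e$ supported in $B_\e$, and put
\[
G_\tau^\e=1_{\{\tau\ge\e\}}\,G_\tau*\psi_\e.
\]
This is a bounded function for $\tau\le t$, and it is non-negative if $d\le3$. Both $G_\tau$ and $G_\tau^\e$ are supported in $\{|x|\le2\tau\}$, and
\begin{equation}\label{G-hat}
|\widehat G^\e_\tau(\xi)|^2\le|\widehat G_\tau(\xi)|^2\le\frac{2}{\tau^{-2}+|\xi|^2}.
\end{equation}

\begin{lemma}\label{lem-G}
For $V\in\cE$, we have $\|G_\tau*V\|_\cE\les\tau\|V\|_\cE$ and
\begin{equation}\label{HS}
\sum_k\|G_\tau*(Vf_k)\|_\cE^2=\int\|G_\tau*(Ve^{-i\eta\cdot})\|_\cE^2\,\mu(d\eta)\les J(\tau)\|V\|_\cE^2.
\end{equation}
With $\mu_*$ in place of $\mu$, the integral is $\les\|V\|_\cE^2$. For $p\ge2$ and predictable $V$,
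\begin{equation}\label{basic}
[G\star V(s)]_p^2+[G\diamond V(s)]_p^2\les\int_0^s\omega(s-r)[V(r)]_p^2\,dr,\qquad\omega(\tau):=\tau^2+J(\tau).
\end{equation}
These statements also hold for $G^\e$, and for fields $V$ with values in a separable Hilbert space.
\end{lemma}

\begin{proof}
Write $V=\sum_jV1_{I_j}$. The convolutions of the pieces have supports of bounded diameter and bounded overlap, and on each support the weight is comparable to a constant. So it suffices to prove the inequalities in unweighted $L^2$. There,
\[
\|G_\tau*(Ve^{-i\eta\cdot})\|_{L^2}^2=(2\pi)^{-d}\int|\widehat G_\tau(\xi-\eta)|^2|\widehat V(\xi)|^2d\xi,
\]
and we apply \eqref{G-hat}, \eqref{def-J} and \eqref{J-star}. The equality in \eqref{HS} is Parseval's identity in $L^2(\mu)$, because $f_k(x)=\int e^{i\eta\cdot x}\widehat e_k(\eta)\mu(d\eta)$. For Hilbert-valued $V$, we sum over the components. Finally, \eqref{basic} follows from Minkowski's inequality and the Burkholder--Davis--Gundy (BDG) inequality in Hilbert space.
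\end{proof}

By \eqref{basic} and Picard iteration, \eqref{mild} has a unique solution. It is stationary in space, continuous in time in $L^2(\Omega;\cE)$, and satisfies $[u(s)]_p\les1$ for all $p\ge2$. By stationarity, the weight of $\cE$ may be centered at any point in all our estimates.

Let $b_\e,\sigma_\e$ be mollifications of $b,\sigma$ by an even probability density. They converge uniformly, and keep the Lipschitz bounds of $b,\sigma$ and, in case (ii), of $b',\sigma'$. Let $u^\e$ solve \eqref{mild} with $G^\e,b_\e,\sigma_\e$. Then $[u^\e(s)]_p\les1$. By dominated convergence in the proof of Lemma \ref{lem-G}, the terms $(G^\e-G)\star b(u)(s)$ and $(G^\e-G)\diamond\sigma(u)(s)$ tend to $0$ in $L^2(\Omega;\cE)$, boundedly in $s$. Gronwall's lemma and interpolation then give
\begin{equation}\label{conv}
[u^\e(s)-u(s)]_p\to0\quad\text{as }\e\to0,\qquad p\ge2.
\end{equation}

We will also need $\varphi_\tau=G_\tau*1_{B_R}$. It equals $\tau$ on $B_{R-\tau}$, vanishes outside $B_{R+\tau}$, and satisfies $\|\varphi_\tau\|_{L^2(I_j)}\les\tau$.

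\subsection{Malliavin calculus}

We use the notation of \cite{N}. In particular, $L$ is the Ornstein--Uhlenbeck operator, $(P_s)$ is its semigroup, and $\|\cdot\|_{1,p}$ is the norm of $\bD^{1,p}$. Recall that $F-\bE F=\delta(-DL^{-1}F)$ and $-DL^{-1}F=(I-L)^{-1}DF$ for $F\in\bD^{1,2}$. The Clark--Ocone formula states that $F-\bE F=\delta(v)$ with $v(r)=\bE[D_rF|\cF_r]$. It implies that
\begin{equation}\label{CO}
\big\|F-\bE[F|\cF_s]\big\|_2^2=\int_s^\infty\bE\big\|\bE[D_rF|\cF_r]\big\|_H^2\,dr.
\end{equation}
We need Meyer's inequalities for Hilbert-valued variables (see \cite[Section 1.5]{N} and \cite[Chapter 4]{Sh}): for $1<p<\infty$, $Y\in L^p(\Omega;\cH)$ and $V\in\bD^{1,p}(\cH\otimes\cH)$,
\begin{equation}\label{Meyer}
\|(I-L)^{-1}Y\|_{1,p}\le C_p\|Y\|_p,\qquad\|\delta(V)\|_p\le C_p\|V\|_{1,p}.
\end{equation}

\begin{lemma}\label{lem-sym}
Let $S\ge0$ be a bounded operator on $\cH$. There is an operator $\Phi$ on $\cH\otimes\cH$, with $\|\Phi\|\le2$, such that $(I\otimes S)A=(S^{1/2}\otimes S^{1/2})\Phi A$ whenever the tensor $(I\otimes S)A$ is symmetric.
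\end{lemma}

\begin{proof}
Let $x=S\otimes I$ and $y=I\otimes S$. These operators commute. Let $\pi$ exchange the two factors, and define by joint functional calculus
\[
\Phi=\sqrt{y/x}\;1_{\{0<y\le x\}}+\sqrt{x/y}\;1_{\{0<x<y\}}\,\pi.
\]
If $yA$ is symmetric, then $yA=\pi yA=x\pi A$. Hence $\sqrt{xy}\,\Phi A=1_{\{y\le x\}}yA+1_{\{x<y\}}x\pi A=yA$.
\end{proof}

\begin{proposition}[First-order bound]\label{prop-first}
Let $S_1,\dots,S_n$ be deterministic self-adjoint operators on $\cH$ with $0\le S_j\le I$, and let $\Lambda=\max_j\sum_l\|S_j^{1/2}S_l^{1/2}\|$. Let $X_j\in\bD^{1,4}$ be centered, with $DX_j=S_jY_j$ and $\|Y_j\|_4\le M$. Then $F=\sum_jX_j$ satisfies, with a universal constant $C$,
\[
\Var(F)\le M^2n\Lambda,\qquad\cA(F)\le CM^2\sqrt{n\Lambda^3},\qquad|\bE F^3|\le CM^3n\Lambda^2.
\]
\end{proposition}

\begin{proof}
Put $T_j=S_j^{1/2}$. The first bound follows from $\Var(F)\le\|DF\|_2^2\le M^2\sum_{j,l}\|T_jT_l\|$. By truncation, \eqref{def-A} extends to $g(x)=x^2/2$. This gives $|\bE F^3|\le2\cA(F)\|F\|_2$, so the third bound follows from the first two.

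To prove the second bound, we may replace $X_j$ by $P_sX_j$ and $Y_j$ by $e^{-s}P_sY_j$, and let $s\to0$ at the end. So we assume that $Y_j\in\bD^{1,4}(\cH)$. By Schur's test, the operator matrix $(T_jT_l)$ has norm at most $\Lambda$. This gives the first of the two inequalities
\begin{equation}\label{Schur}
\sum_j\|T_jh\|_\cH^2\le\Lambda\|h\|_\cH^2\quad(h\in\cH),\qquad\|T_jDF\|_4\le\Lambda M,
\end{equation}
and the second is the triangle inequality.

Define $v=-DL^{-1}F$, $\Gamma=\langle DF,v\rangle_\cH\in\bD^{1,2}$ and $w=-DL^{-1}\Gamma$. The chaos expansion shows that $\|w\|_{1,2}^2=\|w\|_2^2+\|Dw\|_2^2=\Var(\Gamma)$. By duality,
\begin{equation}\label{var-Gamma}
\Var(\Gamma)=\bE\langle D\Gamma,w\rangle=\bE\langle D^2F,w\otimes v\rangle+\bE\langle Dv,w\otimes DF\rangle.
\end{equation}
Let $\widetilde Y_j=(I-L)^{-1}Y_j$. The tensors $D^2X_j=(I\otimes S_j)DY_j$ and $-D^2L^{-1}X_j=(I\otimes S_j)D\widetilde Y_j$ are symmetric. By Lemma \ref{lem-sym},
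\[
D^2F=\sum_j(T_j\otimes T_j)\Phi_jDY_j,\qquad Dv=\sum_j(T_j\otimes T_j)\Phi_jD\widetilde Y_j.
\]
We insert this in \eqref{var-Gamma} and integrate by parts in the first term:
\[
\Var(\Gamma)=\sum_j\bE\big\langle Y_j,\delta\big(\Phi_j^*(T_jw\otimes T_jv)\big)\big\rangle+\sum_j\bE\big\langle\Phi_jD\widetilde Y_j,T_jw\otimes T_jDF\big\rangle.
\]
The operators $T_j$ and $\Phi_j$ are deterministic, and $T_jv=(I-L)^{-1}T_jDF$. So \eqref{Meyer} and H\"older's inequality give
\[
\big\|\delta\big(\Phi_j^*(T_jw\otimes T_jv)\big)\big\|_{4/3}\le C\|T_jw\|_{1,2}\|T_jv\|_{1,4}\le C\|T_jw\|_{1,2}\|T_jDF\|_4,
\]
as well as $\|D\widetilde Y_j\|_4\le CM$. Using \eqref{Schur}, we conclude that
\[
\Var(\Gamma)\le CM^2\Lambda\sum_j\|T_jw\|_{1,2}\le CM^2\Lambda\sqrt{n\Lambda}\,\|w\|_{1,2}=CM^2\sqrt{n\Lambda^3}\sqrt{\Var(\Gamma)}.
\]
It remains to apply \eqref{SM}.
\end{proof}

\section{Estimates on Malliavin derivatives}\label{sec-Mal}

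In the proofs of this section we drop the index $\e$ from $u^\e,G^\e,b_\e,\sigma_\e$. The regularized equation has a bounded, compactly supported kernel and smooth coefficients. So the usual Picard argument (as in \cite[Section 2.4]{N}) applies to it in any dimension. It shows that $u^\e(s,x)\in\bD^{2,p}$ for all $p$, and that $u^\e$ and its first two derivatives are random fields with bounded moments. These bounds depend on $\e$, and we use them only to justify Gronwall's lemma and Fubini's theorem. For $s\ge r$,
\begin{equation}\label{eq-Du}
D_{r,z}u(s)=G_{s-r}(\cdot-z)\sigma(u(r,z))+G\star\big(b'(u)D_{r,z}u\big)(s)+G\diamond\big(\sigma'(u)D_{r,z}u\big)(s),
\end{equation}
and $D^2u$ satisfies the equation obtained by differentiating once more. By induction on the Picard iterates, $D_{r,z}u(s,x)$ and $D_{\theta,w}D_{r,z}u(s,x)$ vanish unless $|x-z|\le2(s-r)$. The latter also vanishes unless $|x-w|\le2(s-\theta)$.

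We consider the variables
\begin{equation}\label{def-X}
X=\int\phi(x)\Psi(u^\e(s,x))dx=\sum_jX_j,\qquad X_j=\int_{I_j}\phi(x)\Psi(u^\e(s,x))dx.
\end{equation}
Here $\Psi\in C^1(\bR)$ satisfies $|\Psi'|\le1$, $R\ge1$, and $\phi$ vanishes outside $B_{R+t}$ and satisfies $\sup_j\|\phi\|_{L^2(I_j)}\le1$. The sum has $O(R^d)$ terms, and $D_rX_j$ is supported in $Q_j$.

\begin{theorem}\label{th-D1}
In any dimension and for any $f$, we have $\bE\|D_rX_j\|_*^4\les1$. Hence $D_rX_j=S_jY_j(r)$, where $\bE\|Y_j(r)\|_H^4\les1$ and $Y_j(r)=0$ for $r>s$.
\end{theorem}

\begin{proof}
We may take $j=0$. Fix $r$, and let $y(s,x)$ be the Fourier transform of $z\mapsto D_{r,z}u(s,x)$, regarded as an element of $K_n=L^2(B_n,\mu_*)$. By \eqref{eq-Du},
\begin{equation}\label{eq-y}
y=y_0+G\star\big(b'(u)y\big)+G\diamond\big(\sigma'(u)y\big),
\end{equation}
where $y_0(s,\cdot)(\eta)=G_{s-r}*\big(\sigma(u(r))e^{-i\eta\cdot}\big)$. By Lemma \ref{lem-G}, $[y_0(s)]_4\les[\sigma(u(r))]_4\les1$, uniformly in $n$. The $K_n$-valued version of \eqref{basic} and Gronwall's lemma give $[y(s)]_4\les1$. Now
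\[
\|\widehat{D_rX_0}\|_{K_n}\le\int_{I_0}|\phi(x)|\,\|y(s,x)\|_{K_n}dx\les\|y(s)\|_\cE,
\]
and we let $n\to\infty$. For the last assertion, take $Y_j(r)=U_jD_rX_j$ and use \eqref{polar}.
\end{proof}

A random function $h$ is called {\em $r$-admissible} if it is $\cF_r$-measurable, vanishes outside a fixed cube $I_l$, and satisfies $\|h\|_{L^2}\le1$ almost surely.

\begin{theorem}\label{th-D2}
Assume {\rm(ii)}. Let $h$ be $r$-admissible and $k$ be $\theta$-admissible, with $\theta\ne r$. Then
\begin{equation}\label{D1-test}
\Big\|\int D_{r,z}X\,h(z)dz\Big\|_{10}\les1.
\end{equation}
If $\Psi(x)=x$, then also
\begin{equation}\label{D2-test}
\Big\|\iint D_{\theta,w}D_{r,z}X\,h(z)k(w)\,dzdw\Big\|_{5/2}\les1,
\end{equation}
and the double integral vanishes if the cubes of $h$ and $k$ are more than $4t$ apart.
\end{theorem}

\begin{proof}
{\em Step 1.} Since $d\le3$, the measures $G_\tau(x)dx$ and $G_\tau(x)G_\tau(x-z)dx\,f(dz)$ are non-negative. Their masses are at most $t$ and $2J(t)$. By the BDG and Jensen inequalities, there are measures $\nu_\tau$ of mass $\les1$ such that, for $p\ge2$,
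\begin{equation}\label{pointwise}
\bE|G\star V(s,x)|^p+\bE|G\diamond V(s,x)|^p\les\int_0^s\int\bE|V(s',x-z)|^p\,\nu_{s-s'}(dz)\,ds'.
\end{equation}
Taking the supremum over $x$ and using Gronwall's lemma, we get $\|u(s,x)\|_p\les1$.

{\em Step 2.} The field $y^h(s,x)=\int D_{r,z}u(s,x)h(z)dz$ is supported within distance $2t$ of the cube $I_l$ of $h$. It solves \eqref{eq-y} with $y_0(s)=G_{s-r}*(\sigma(u(r))h)$. For $d\le3$ we have the Sobolev embeddings $L^{15/8}\subset W^{-1/10,2}$ and $W^{9/10,2}\subset L^5$. By \eqref{G-hat}, convolution with $G_\tau$ gains one derivative. Hence
\[
\|y_0(s)\|_{L^5}\les\|\sigma(u(r))h\|_{L^{15/8}}\le\|\sigma(u(r))\|_{L^{30}(I_l)},
\]
and all moments of the right side are bounded by Step 1. We apply Gronwall's lemma twice: once with \eqref{pointwise} for $p=5$, integrated in $x$, and once with \eqref{basic} for $p=10$. As the supports have bounded diameter, this gives
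\begin{equation}\label{y-bounds}
\bE\|y^h(s)\|_{L^5}^5\les1,\qquad\bE\|y^h(s)\|_{L^2}^{10}\les1.
\end{equation}
The second bound implies \eqref{D1-test}.

{\em Step 3.} By symmetry, we may assume that $\theta<r$. For $s\geq r$, the field $Y(s,x)=\iint D_{\theta,w}D_{r,z}u(s,x)h(z)k(w)dzdw$ satisfies
\begin{align*}
Y(s)={}&G_{s-r}*\big(\sigma'(u(r))y^k(r)h\big)+G\star\big(b''(u)y^hy^k+b'(u)Y\big)(s)\\
&+G\diamond\big(\sigma''(u)y^hy^k+\sigma'(u)Y\big)(s).
\end{align*}
Since $L^{10/7}\subset W^{-1,2}$, the $L^2$ norm of the first term is $\les\|y^k(r)h\|_{L^{10/7}}\le\|y^k(r)\|_{L^5}$. Moreover, $\|y^hy^k\|_{L^2}\les\|y^h\|_{L^5}\|y^k\|_{L^5}$, which is bounded in $L^{5/2}(\Omega)$ by \eqref{y-bounds}. Using \eqref{basic} with $p=5/2$ and Gronwall's lemma, we get $\bE\|Y(s)\|_{L^2}^{5/2}\les1$. Since $Y(s)$ is supported within distance $2t$ of both cubes, the last two assertions follow.
\end{proof}

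In case (ii), let $v(r)=\bE[D_rX|\cF_r]$. Apply \eqref{D1-test} to $h=v(r)1_{I_l}/\|v(r)\|_{L^2(I_l)}$, with $0/0=0$, and condition on $\cF_r$. This gives
\begin{equation}\label{v-bound}
\big\|\,\|v(r)\|_{L^2(I_l)}\big\|_{10}\les1.
\end{equation}

\begin{corollary}\label{cor-var}
Assume {\rm(i)} or {\rm(ii)}. For $s_0\le s$,
\[
\big\|X-\bE[X|\cF_{s_0}]\big\|_2^2\les(s-s_0)R^dm(R).
\]
The same holds with $u$ in place of $u^\e$ in \eqref{def-X}, for any $1$-Lipschitz $\Psi$.
\end{corollary}

\begin{proof}
We show that the integrand in \eqref{CO} is $\les R^dm(R)$. In case (i), Theorem \ref{th-D1} and Lemma \ref{lem-orth} give $\bE\|D_rX\|_H^2\les\sum_{j,l}\|S_j^{1/2}S_l^{1/2}\|\les R^dm(R)$. In case (ii), $v(r)$ vanishes outside $B_{R+3t}$, and we use \eqref{H-L2} and \eqref{v-bound}. The last assertion follows from \eqref{conv} and mollification of $\Psi$.
\end{proof}

\section{Proof of the main results}\label{sec-main}

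\subsection{Order of the variance}

\begin{proof}[Proof of Theorem \ref{th-var}]
The upper bound is Corollary \ref{cor-var} with $s_0=0$. On $[0,t_0]$, the deterministic function $u_0$ solves \eqref{mild}, so $F_R(t)=0$ for $t\le t_0$.

Let $t>t_0$ and $0<\tau\le t$. By \eqref{mild}, $F_R(t)-\bE[F_R(t)|\cF_{t-\tau}]=M_\tau+A_\tau$, where
\[
M_\tau=\int_{t-\tau}^t\int\varphi_{t-s}(y)\sigma(u(s,y))W(ds,dy),\qquad A_\tau=\int_{t-\tau}^t\big(\xi_s-\bE[\xi_s|\cF_{t-\tau}]\big)ds,
\]
and $\xi_s=\int\varphi_{t-s}(y)b(u(s,y))dy$. By Corollary \ref{cor-var}, $\|A_\tau\|_2\les\tau^{5/2}(R^dm(R))^{1/2}$. Define
\[
\ell(s)=\liminf_{R\to\infty}\frac{\bE\|\varphi_{t-s}\,\sigma(u(s))\|_H^2}{R^dm(R)}.
\]
The It\^o isometry and Fatou's lemma give
\begin{equation}\label{low}
\liminf_{R\to\infty}\frac{\sigma_R(t)}{\sqrt{R^dm(R)}}\ge\Big(\int_{t-\tau}^t\ell(s)ds\Big)^{1/2}-C\tau^{5/2},
\end{equation}
where $C=0$ if $b=0$. Taking $\tau$ small, we see that \eqref{ND} holds as soon as $\ell(s)\ge c(t-s)^2$ for $s$ near $t$, with $c>0$.

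{\em Conditions {\rm(c)} and {\rm(d)}.} If $R\ge t$ and $|\xi|\le1/R$, then $\widehat\varphi_{t-s}(\xi)\gtrsim(t-s)R^d$. By Jensen's inequality and \eqref{doubling},
\[
\bE\|\varphi_{t-s}\,\sigma(u(s))\|_H^2\ge\bar\sigma(s)^2\|\varphi_{t-s}\|_H^2\gtrsim\bar\sigma(s)^2(t-s)^2R^dm(R).
\]
Since $\bar\sigma$ is continuous, this settles (c). Under (d), $t>t_0$ means that $\bar\sigma(0)=\sigma(1)\ne0$, and we take $\tau=t$ in \eqref{low}.

{\em Conditions {\rm(a)} and {\rm(b)}.} Let $\psi\ge0$ be a Schwartz function of integral $1$, and let $\Theta(s)=\big(\psi*\sigma(u(s))\big)(0)$. This is a Lipschitz function of $u(s)\in\cE$. So $s\mapsto\bE[\Theta(s)^2]$ is continuous, and $\bP(\Theta(t)\ne0)>0$ by Lemma \ref{lem-supp}. Under (b), it follows that $\bar\sigma(t)=\bE[\Theta(t)]\ne0$, so (c) holds.

Under (a), $m$ is bounded, and $\mu$ has a continuous density which is positive at $0$. We choose $\psi$ with $\widehat\psi$ supported near $0$, so that $\|V\|_H\gtrsim\|\psi*V\|_{L^2}$. The function $\varphi_{t-s}-(t-s)$ vanishes on $B_{R-t}$ and has bounded $L^2$ norms on unit cubes. By the decay of $\psi$,
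\[
\sup_{x\in B_{R/2}}\big\|\psi*\big(\varphi_{t-s}\sigma(u(s))\big)(x)-(t-s)\,\psi*\sigma(u(s))(x)\big\|_2\to0\quad\text{as }R\to\infty.
\]
Integrating over $B_{R/2}$ and using stationarity, we obtain $\ell(s)\gtrsim(t-s)^2\bE[\Theta(s)^2]$. This completes the proof.
\end{proof}

\subsection{Quantitative CLT}

\begin{proof}[Proof of Theorem \ref{th-QCLT}]
For large $R$, the total variation bound follows from \eqref{main}, \eqref{ND} and \eqref{Stein}. For bounded $R$ it is trivial. By \eqref{conv} and the lower semicontinuity of $\cA$, it suffices to prove \eqref{main} for $F=X-\bE X$, uniformly in $\e$. Here $X$ is given by \eqref{def-X} with $s=t$, $\phi=1_{B_R}$ and $\Psi(x)=x$.

{\em Case {\rm(i)}.} We let $S_j$ act on $\cH=L^2(\bR_+;H)$ at each time. By Theorem \ref{th-D1} and Lemma \ref{lem-orth}, Proposition \ref{prop-first} applies with $M\les1$, $n\les R^d$ and $\Lambda\les m(R)$. This gives \eqref{main}.

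{\em Case {\rm(ii)}.} Let $v(r)=\bE[D_rF|\cF_r]$, $\Gamma=\langle DF,v\rangle_\cH$ and $h(r)=f*v(r)$. Since $v(r)$ vanishes outside $B_{R+3t}$, Minkowski's inequality, \eqref{v-bound} and \eqref{doubling} give
\begin{equation}\label{h-bound}
\big\|\,\|h(r)\|_{L^2(I_l)}\big\|_{10}\les m(R).
\end{equation}
Put $\gamma(\theta,w)=\bE[D_{\theta,w}\Gamma|\cF_\theta]$. We have
\[
D_{\theta,w}\Gamma=\int_0^t\langle D_{\theta,w}D_rF,v(r)\rangle_Hdr+\int_\theta^t\big\langle D_rF,\bE[D_{\theta,w}D_rF|\cF_r]\big\rangle_Hdr.
\]
For $r>\theta$, the two integrands have the same conditional expectation given $\cF_r$. Therefore
\[
\gamma(\theta,w)=\int_0^t\big(1+1_{\{r>\theta\}}\big)\,\bE\Big[\int D_{\theta,w}D_{r,z}F\,h(r,z)dz\,\Big|\,\cF_\theta\Big]dr.
\]
Fix $j$, and integrate this identity against the $\theta$-admissible function $\gamma(\theta)1_{I_j}/\|\gamma(\theta)\|_{L^2(I_j)}$. Write $h(r)=\sum_l\|h(r)\|_{L^2(I_l)}h_l$, where each $h_l$ is $r$-admissible. By Theorem \ref{th-D2}, only a bounded number of indices $l$ contribute. Since $\frac1{10}+\frac25=\frac12$, H\"older's inequality, \eqref{D2-test} and \eqref{h-bound} yield
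\[
\bE\|\gamma(\theta)\|_{L^2(I_j)}^2\les m(R)^2.
\]
The function $\gamma(\theta)$ vanishes outside $B_{R+3t}$. By \eqref{CO} and \eqref{H-L2}, $\Var(\Gamma)\les R^dm(R)^3$, and \eqref{SM} gives \eqref{main}.
\end{proof}

\subsection{Optimality}

The third moment is a known obstruction to faster normal approximation; see \cite{BBNP} for the case of a fixed chaos. Here we combine it with \eqref{main}.

\begin{proof}[Proof of Theorem \ref{th-opt}]
The chaos expansion of $F=F_R(t)$ is $\sum_{q\ge1}\lambda^qF_q$, where $F_q$ does not depend on $\lambda$. It converges in $L^2(\Omega)$ for every $\lambda$, and hence in $L^3(\Omega)$ by hypercontractivity.

{\em Step 1.} We show that $\bE[F_1^2F_2]\gtrsim R^dm(R)^2$ for large $R$. The It\^o integrands of $F_1$ and $F_2$ at time $s$ are $\varphi_{t-s}$ and $\varphi_{t-s}\cdot(G\diamond1)(s)$. By It\^o's formula,
\[
\bE[F_1^2F_2]=2\int_{0<r<s<t}\int_{\bR^d}\varphi_{t-s}\,(f*\varphi_{t-s})\,(f*G_{s-r}*\varphi_{t-r})\,dy\,dr\,ds.
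\]
Outside the shell $\{||y|-R|\le2t\}$, the functions $\varphi_{t-s}$ and $G_{s-r}*\varphi_{t-r}$ equal $(t-s)1_{B_R}$ and $(s-r)(t-r)1_{B_R}$. They are radial, and by \eqref{G-hat} they have bounded $W^{1,2}$ norms on unit balls. By the one-dimensional Sobolev embedding, they are therefore uniformly bounded on the shell when $R\ge2t+2$. The shell has volume $O(R^{d-1})$, so \eqref{doubling} gives
\[
\bE[F_1^2F_2]=c_t\int_{B_R}(f*1_{B_R})^2dy+O\big(R^{d-1}m(R)^2\big),\qquad c_t>0.
\]
On $B_{R/2}$ we have $f*1_{B_R}\ge m(R/2)\gtrsim m(R)$, which proves the claim.

{\em Step 2.} We show that $\bE F^3\gtrsim R^dm(R)^2$ for large $R$. We compare $\bE F^3$ with $\bE[F_1^2F_2]$ for the regularized equation, and then let $\e\to0$ using \eqref{conv}.

If $d\le3$, then $f$ and all the chaos kernels are non-negative. By the product formula, $\bE[F_pF_qF_r]\ge0$ for all $p,q,r$. Hence $\bE F^3\ge3\lambda^4\bE[F_1^2F_2]$.

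If $d\ge4$, we are in case (i). For $\lambda\le1/2$, write $F=\lambda F_1+\lambda^2F_2+\lambda^3\widetilde F$. Let $Y_j$ be given by Theorem \ref{th-D1} for $\lambda=1$, and let $Y_{j,q}$ be its projection on the $q$-th chaos. By hypercontractivity, $\|Y_{j,q}\|_4\le3^{q/2}\|Y_j\|_2$. So $F_1$, $F_2$ and $\widetilde F$ satisfy the hypotheses of Proposition \ref{prop-first}, with $Y_j$ replaced by $Y_{j,0}$, $Y_{j,1}$ and $\sum_{q\ge3}\lambda^{q-3}Y_{j,q-1}$, and with $M$ bounded uniformly in $\lambda$. The same is true of their sums and differences. By polarization, all their mixed third moments are $O(R^dm(R)^2)$. Since $\bE F_1^3=0$,
\[
\bE F^3\ge3\lambda^4\bE[F_1^2F_2]-C\lambda^5R^dm(R)^2,
\]
with $C$ independent of $\lambda$. This proves the claim for small $\lambda$.

{\em Step 3.} Let $\bar F=F/\sigma_R(t)$, $\epsilon_R=(m(R)/R^d)^{1/2}$, $\Delta_R=d_{TV}(\bar F,Z)$ and $\mathcal D(g)=\bE[\bar Fg(\bar F)-g'(\bar F)]$. By \eqref{main} and Theorem \ref{th-var}(d), for large $R$,
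\[
|\mathcal D(g)|\le C\epsilon_R\|g'(\bar F)\|_2.
\]
By truncation, this holds whenever $g'$ is continuous and grows at most linearly. Take $g(x)=x^2/2$. By Step 2, $\mathcal D(g)=\bE\bar F^3/2\ge c\,\epsilon_R$.

Let $g_n=g\chi(\cdot/n)$, where $\chi\in C_c^\infty(\bR)$ equals $1$ on $[-1,1]$. The function $xg_n(x)-g_n'(x)$ is bounded and has Gaussian mean zero, so $|\mathcal D(g_n)|\le C_n\Delta_R$. Next, $|(g-g_n)'(x)|\le C|x|1_{\{|x|>n\}}$. Since $\bE\bar F^2=\bE Z^2$, we also have $\bE[\bar F^21_{\{|\bar F|>n\}}]\le\bE[Z^21_{\{|Z|>n\}}]+n^2\Delta_R$. Altogether,
\[
c\,\epsilon_R\le C_n\Delta_R+C\epsilon_R\big(\bE[Z^21_{\{|Z|>n\}}]+n^2\Delta_R\big)^{1/2}.
\]
Fix $n$ so large that the last term is at most $c\,\epsilon_R/2$ whenever $\Delta_R\le n^{-3}$. Then $\Delta_R\ge\min\{n^{-3},c\,\epsilon_R/(2C_n)\}$. Since $\epsilon_R$ is bounded, the theorem follows.
\end{proof}

\begin{remark}\label{rem-frac}
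The three theorems also hold for Lipschitz $b,\sigma$, any $d$, and $f(x)=\prod_i|x_i|^{-\beta_i}$ with $\beta_i\in(0,1)$ and $\sum_i\beta_i<2$. In this case, let $S_j$ be the orthogonal projection of $H$ on the closure of $C_c^\infty(j+(-\rho-1,\rho+1)^d)$. Then Theorem \ref{th-D1} holds with $Y_j(r)=D_rX_j$, and $S_j$ is a tensor product of one-dimensional projections. In one dimension, the spectral density is $\gtrsim(1+|\xi|)^{-1}$. On the other hand, the Fourier transform of $|x|^{-\beta_i}$, smoothly cut off near a distant point $k$, is $\les|k|^{-\beta_i}(1+|\xi|)^{-1}$. Hence $\|S_jS_l\|\les\prod_i(1+|j_i-l_i|)^{-\beta_i}$. This gives the last assertion of Lemma \ref{lem-orth}, which is all that the proofs in case (i) require.
\end{remark}

\appendix
\section{A support property}

Support theorems of Stroock--Varadhan type for the wave equation were proved in \cite{MS,DS} for $d=2,3$, under additional conditions on $f$. We need only the following statement, which holds for all $d$ and $f$ and for Lipschitz $b,\sigma$.

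\begin{lemma}\label{lem-supp}
If $t>t_0$, then the support of the law of $u(t)$ in $\cE$ contains a constant function $c$ with $\sigma(c)\ne0$.
\end{lemma}

\begin{proof}
{\em Step 1.} Choose $s_*<t$ with $\sigma(u_0(s_*))\ne0$. Let $\bar u=u_0$ on $[0,s_*]$, and
\[
\bar u(s)=u_0(s_*)+u_0'(s_*)\frac{\sin(A(s-s_*))}{A}\quad\text{on }[s_*,t],
\]
with $A$ so large that $\sigma(\bar u)\ne0$ on $[s_*,t]$. Then $\bar u''=b(\bar u)+\sigma(\bar u)\kappa$ for a bounded function $\kappa$ of time. We take $c=\bar u(t)$.

The functions $h_n(x)=\mu(B_{1/n})^{-1}\int_{B_{1/n}}e^{i\xi\cdot x}\mu(d\xi)$ are real, bounded by $1$, and converge pointwise to $1$. Let $h(s,x)=\kappa(s)h_n(x)$, and let $z$ and $v$ solve
\[
z=1+G\star\big(b(z)+\sigma(z)h\big),\qquad v=1+G\star\big(b(v)+\sigma(v)h\big)+G\diamond\sigma(v).
\]
By Gronwall's lemma, $z(t)\to c$ in $\cE$ as $n\to\infty$. Since $1_{B_{1/n}}\in L^2(\mu)$, adding $h$ to $\dot W$ is a Cameron--Martin shift, so the laws of $v(t)$ and $u(t)$ are equivalent. It thus suffices to show, for fixed $n$, that $z(t)$ is in the support of the law of $v(t)$.

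{\em Step 2.} Fix $k_0\ge1$, $\theta\in(0,1)$ and a partition $s_i=i\eta$ of $[0,t]$. Let $\bQ$ be the probability measure under which the increments $W_k(s_{i+1})-W_k(s_i)$, $k\le k_0$, are independent centered Gaussians of variance $\theta^2\eta$. The Brownian bridges between the $s_i$ and the other $W_k$ keep their law and remain independent of these increments. Then $d\bQ/d\bP=\prod_i\zeta_i$, where $\zeta_i$ depends on the increments over $[s_i,s_{i+1}]$, $\bE\zeta_i=1$ and $\zeta_i\le K:=\theta^{-k_0}$.

Let $\bQ_i$ have density $\prod_{i'<i}\zeta_{i'}$. Then $\bQ=\bQ_i$ on $\cF_{s_i}$ and $\bQ\le K\bQ_i$ on $\cF_{s_{i+1}}$. Under $\bQ_i$, the noise after time $s_i$ has its original law and is independent of $\cF_{s_i}$. Below, $C$ does not depend on $k_0,\theta,\eta$.

For $s_i\le s<s_{i+1}$, let $\widetilde v(s)$ be the right side of the equation for $v(s)$, with both integrals stopped at $s_i$. It is $\cF_{s_i}$-measurable, and $\widetilde v(t)=v(t)$. Put
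\[
\Delta(s)=\sup_{r\le s}\bE_\bQ\|\widetilde v(r)-z(r)\|_\cE^2<\infty.
\]
Applying \eqref{basic} under $\bQ_i$, we get for small $\eta$
\[
\bE_{\bQ_i}\|v(s)-\widetilde v(s)\|_\cE^2\le C\eta\,\omega(\eta)\big(1+\Delta(t)\big),\qquad s_i\le s<s_{i+1}.
\]
Now replace $v$ by $\widetilde v$ in the integrals which define $\widetilde v(s)$. By \eqref{basic} and the bound $\bQ\le K\bQ_i$, each interval contributes an error of norm at most $C\eta[K\omega(\eta)(1+\Delta(t))]^{1/2}$ in $L^2(\bQ;\cE)$. There are at most $t/\eta$ intervals, so the squared norm of the total error is at most $CK\omega(\eta)(1+\Delta(t))$.

{\em Step 3.} After this replacement, the stochastic integral over $[s_i,s_{i+1}]$ has $\cF_{s_i}$-measurable integrands $\Phi_k(r)$. Let $\bar\Phi_k$ be their averages over this interval. Integrals of this type are martingale differences under $\bQ$. Separating the bridge from the increment shows that their conditional second moments are
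\begin{equation}\label{second}
\sum_{k>k_0}\int_{s_i}^{s_{i+1}}\|\Phi_k\|_\cE^2\,dr+\sum_{k\le k_0}\int_{s_i}^{s_{i+1}}\big(\|\Phi_k-\bar\Phi_k\|_\cE^2+\theta^2\|\bar\Phi_k\|_\cE^2\big)dr.
\end{equation}
This is at most $\sum_k\int_{s_i}^{s_{i+1}}\|\Phi_k\|_\cE^2dr$.

Write $\sigma(\widetilde v)=[\sigma(\widetilde v)-\sigma(z)]+\sigma(z)$. By \eqref{HS}, the first part contributes at most $C\int_0^s\Delta(r)dr$. For the second part, the integrands $\big(G_{s-r}*(\sigma(z(r))f_k)\big)_k$ are deterministic. By \eqref{HS} and dominated convergence, they are continuous in $(r,s)$ with values in $\ell^2(\cE)$. By \eqref{second} and compactness, this part contributes at most $\epsilon(k_0)+C\theta^2+\epsilon'(\eta)$, uniformly in $s$. Here $\epsilon(k_0)\to0$ as $k_0\to\infty$, and $\epsilon'(\eta)\to0$ as $\eta\to0$. The difference of the drift terms contributes at most $C\int_0^s\Delta(r)dr+C\eta^2$. By Gronwall's lemma,
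\[
\Delta(t)\le C\Big(\epsilon(k_0)+\theta^2+\epsilon'(\eta)+\eta^2+K\omega(\eta)\big(1+\Delta(t)\big)\Big).
\]
Choosing first $k_0$ and $\theta$, and then $\eta$, we make $\bE_\bQ\|v(t)-z(t)\|_\cE^2$ as small as we wish. Since $\bQ\ll\bP$, every neighbourhood of $z(t)$ contains $v(t)$ with positive $\bP$-probability.
\end{proof}

\end{document}
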